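\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[centering, heightrounded]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[The logarithmic Schr\"odinger equation at low regularity]
{A short proof of low regularity well-posedness for the logarithmic
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles, Hayashi and Ozawa proved that the $H^1$ flow of the logarithmic
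Schr\"odinger equation has a Lipschitz extension to $L^2$, which
propagates fractional Sobolev regularity. We give a short proof, which
includes the construction of the $H^1$ flow and does not regularize the
logarithm. It also halves the exponential rate in the Lipschitz bound,
and gives the fractional regularity on every domain.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This note is concerned with the initial value problem
\begin{equation}
\label{eq:NLS}
i\pt_t u+\Delta u+\lambda u\ln(|u|^2)=0,\qquad u_{\mid t=0}=\varphi,
\end{equation}
where $\lambda\in\R$. The dimension $d\ge1$ is arbitrary, and the space
variable ranges over a set $\Omega$ of one of two kinds:
\begin{itemize}
\item Any open subset of $\R^d$, such as $\R^d$ itself or the half space
$\R^d_+$, with the homogeneous Dirichlet condition,
\item The torus $\T^d=\R^d/\Z^d$.
\end{itemize}
The model is due to Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Three
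works on its Cauchy problem are relevant here:
\begin{itemize}
\setlength{\itemsep}{3pt}
\item Cazenave and Haraux \cite{CH} constructed solutions on $\R^d$ by
the theory of monotone operators. They also found the pointwise
inequality which controls the $L^2$ distance between two $H^1$ solutions.
\item Hayashi and Ozawa \cite{HO} constructed the flow on
$H^1_0(\Omega)$, for both signs of $\lambda$.
\item Carles, Hayashi and Ozawa \cite[Theorem~1.1]{CHO} extended this
flow to $L^2(\Omega)$, with Lipschitz constant $e^{2|\lambda t|}$. They
showed that it propagates $H^s$ regularity, $0<s<1$, on $\R^d$, $\R^d_+$
and $\T^d$.
\end{itemize}
Unconditional uniqueness in $H^s(\R^d)$ and $H^s(\T^d)$ was proved later
by Hayashi \cite{H}.

The argument of \cite{HO,CHO} replaces $\ln|u|$ by
$\ln(|u|+\varepsilon)$; similar regularizations are used in \cite{CG,B}.
It needs the Cauchy theory of the regularized equation, uniform energy
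estimates in $H^1$ and in $H^s$, a two-parameter version of the
Cazenave--Haraux inequality, and difference estimates for the
nonlinearity. We prove the theorem of \cite{CHO}, together with the
$H^1$ theory on which it rests, without any of these.

Let $A=1-\Delta$ be the self-adjoint operator on $L^2(\Omega)$ with form
domain $H^1_0(\Omega)$. For $0<s<1$, set
\[
H^s_D(\Omega)=D(A^{s/2}),\qquad \|f\|_{H^s_D}=\|A^{s/2}f\|_{L^2}.
\]
On $\R^d$ and on $\T^d$, this is the usual Fourier definition of $H^s$.

\begin{theorem}
\label{thm:main}
Let $\lambda\in\R$ and let $\Omega$ be as above.
\begin{enumerate}
\setlength{\itemsep}{3pt}
\item[(i)] For $\varphi\in H^1_0(\Omega)$, exactly one function
$\Phi(\varphi)\in C(\R,H^1_0(\Omega))$ satisfies \eqref{eq:NLS} in
$H^{-1}(\omega)$ for every open $\omega\Subset\Omega$ and every $t\in\R$.

\item[(ii)] The map $\Phi$ has a unique continuous extension
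$\Phi:L^2(\Omega)\to C(\R,L^2(\Omega))$. For $\varphi\in L^2(\Omega)$,
the function $u=\Phi(\varphi)$ satisfies $u(0)=\varphi$ and
\begin{equation}
\label{eq:weak}
i\pt_t u+\Delta u+\lambda u\ln(|u|^2)=0\quad\text{in }H^{-2}(\omega)
\end{equation}
for every open $\omega\Subset\Omega$ and every $t\in\R$. For
$\varphi,\psi\in L^2(\Omega)$ and $t\in\R$,
\begin{equation}
\label{eq:Lip}
\|\Phi(\varphi)(t)-\Phi(\psi)(t)\|_{L^2}
\le e^{|\lambda t|}\|\varphi-\psi\|_{L^2}.
\end{equation}

\item[(iii)] If $0<s<1$ and $\varphi\in H^s_D(\Omega)$, then
$\Phi(\varphi)\in C(\R,H^s_D(\Omega))$ and
\[
\|\Phi(\varphi)(t)\|_{H^s_D}\le e^{|\lambda t|}\|\varphi\|_{H^s_D}.
\]
\end{enumerate}
\end{theorem}

The comparison with \cite{CHO} calls for one comment on the half space.
That paper describes $H^s(\Omega)$ both by the Gagliardo norm and, in its
Section~4, by interpolation between $L^2(\Omega)$ and $H^1_0(\Omega)$.
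The second description gives $H^s_D(\Omega)$. On $\R^d_+$ the two agree
for $s<1/2$. For $s\ge1/2$ only the second one contains the boundary
condition, and the regularity statement is false without that condition;
see Appendix~\ref{sec:A}.

The simplification comes from three changes.
\\[2pt]
\noindent\emph{1.\,Explicit approximate solutions.}
We run the linear and the nonlinear parts of \eqref{eq:NLS} in turn. Both
flows are explicit, so there is no approximate problem to solve. The
nonlinear flow is a Lipschitz map of the plane, and this one fact gives
both the $H^1$ bound and the Cazenave--Haraux inequality. Splitting is
familiar in the numerical analysis of \eqref{eq:NLS} \cite{BCST,ZW},
where the solution is already known to exist. Here it produces the
solution. We write it as an equation with oscillating coefficients, as in
the method of weak approximation of Yanenko and Demidov \cite{YD}.
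\\[2pt]
\noindent\emph{2.\,One continuity lemma for all limits.}
To pass to the limit in $u\ln(|u|^2)$, we use only the continuity and the
growth of this function.
\\[2pt]
\noindent\emph{3.\,No fractional energy estimate.}
Part (iii) follows from the $H^1$ bound and \eqref{eq:Lip}, without going
back to the equation. This is the nonlinear interpolation argument of
Tartar \cite{Ta}, which Bona and Scott \cite{BS} applied to the KdV
equation; we give it in full. Continuity in time follows by dominated
convergence. The geometry plays no role, so the general domains left open
at the end of \cite[Section~4]{CHO} are covered too.
\\[2pt]
\indent
We keep from \cite{CH,HO,CHO} the localized $L^2$ estimate, the argument
for continuity in $H^1$, and the extension by density. Unlike \cite{HO},
we use Rellich's compactness theorem.

Section~\ref{sec:2} constructs $H^1$ solutions. Parts (i) and (ii) of
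Theorem~\ref{thm:main} are proved in Section~\ref{sec:3}, and part (iii)
in Section~\ref{sec:4}. The appendix serves only to compare function
spaces on $\R^d_+$.

\subsection*{Notation}
We write $g(z)=z\ln(|z|^2)$, with $g(0)=0$, and
$\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$. Since
$\|f\|_{H^1}=\|A^{1/2}f\|_{L^2}$ on $H^1_0(\Omega)$, the group
$e^{it\Delta}$ is unitary on both $L^2(\Omega)$ and $H^1_0(\Omega)$. The
dual of $H^k_0$ is $H^{-k}$, and the pairing $\langle f,h\rangle$ extends
$\int f\bar h$. The letter $\omega$ denotes an open set, and
$\omega\Subset\Omega$ means that its closure is a compact subset of
$\Omega$. On the torus, $H^1_0=H^1$, every set is bounded, and
$\omega=\T^d$ is allowed. The space $C(\R,X)$ carries the topology of
locally uniform convergence, and $C_w(\R,X)$ consists of the weakly
continuous functions, which are locally bounded. The symbol $\lesssim$
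stands for an inequality up to a constant factor.

\section{Global $H^1$ solutions by splitting}
\label{sec:2}

The ordinary differential equation $\dot z=ig(z)$ has the flow
\[
N_t(z)=ze^{it\ln(|z|^2)},\qquad N_t(0)=0,
\]
which preserves the modulus. Zhang and Wang \cite[Theorem~2.2]{ZW} showed
that $N_t$ is Lipschitz with constant $1+2|t|$. It is also the
logarithmic spiral map of geometric function theory, whose exact
Lipschitz constant is classical (see e.g.\ \cite{AIPS}). Inequality
\eqref{eq:CH} below is \cite[Lemme~1.1.1]{CH}, with the constant halved.

\begin{lemma}
\label{lem:N}
For $t\in\R$, the map $N_t:\C\to\C$ is Lipschitz with constant $e^{|t|}$.
Consequently, $N_t$ maps $H^1_0(\Omega)$ into itself, with
\begin{equation}
\label{eq:NH1}
\|N_t(f)\|_{H^1}\le e^{|t|}\|f\|_{H^1},
\end{equation}
and for $z_1,z_2\in\C$,
\begin{equation}
\label{eq:CH}
\bigl|\IM\bigl[(\overline{z_1-z_2})(g(z_1)-g(z_2))\bigr]\bigr|
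\le|z_1-z_2|^2.
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates, $N_t$ is $(r,\theta)\mapsto(r,\theta+2t\ln r)$. In
the orthonormal polar frames, its differential at any $z\ne0$ is the
matrix $\left(\begin{smallmatrix}1&0\\2t&1\end{smallmatrix}\right)$, of
norm $|t|+\sqrt{1+t^2}\le e^{|t|}$. Hence
\begin{equation}
\label{eq:NLip}
|N_t(z_1)-N_t(z_2)|^2\le e^{2|t|}|z_1-z_2|^2
\end{equation}
when the segment $[z_1,z_2]$ avoids $0$, and in all cases by continuity.

If $f\in C_c^\infty(\Omega)$, then $N_t(f)$ is Lipschitz and compactly
supported, and $|\pt_jN_t(f)|\le e^{|t|}|\pt_jf|$ a.e. This gives
\eqref{eq:NH1} for such $f$. The general case follows by density and weak
lower semicontinuity, since $N_t$ is continuous on $L^2$.

Finally, \eqref{eq:NLip} is an equality at $t=0$. The derivative of its
left side at $t=0$ is therefore at most $2|z_1-z_2|^2$ in absolute value.
This derivative equals $-2\IM[(\overline{z_1-z_2})(g(z_1)-g(z_2))]$.
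\end{proof}

\begin{lemma}
\label{lem:g}
Let $\omega\subset\Omega$ be bounded. Then
$g:L^2(\omega)\to H^{-1}(\omega)$ is continuous, and bounded on bounded
sets. Moreover, $g$ maps bounded subsets of $H^1_0(\Omega)$ to bounded
subsets of $L^2(\omega)$.
\end{lemma}

\begin{proof}
Fix $q\in(2,\infty)$ such that $H^1_0(\Omega)\subset L^q(\Omega)$. Its
conjugate exponent satisfies $q'<2$ and
$L^{q'}(\omega)\subset H^{-1}(\omega)$. Both bounds follow from
\[
|g(z)|^{q'}\lesssim1+|z|^2,\qquad |g(z)|^2\lesssim1+|z|^q.
\]
If $f_n\to f$ in $L^2(\omega)$, every subsequence has a further
subsequence which converges a.e.\ and is dominated by an $L^2$ function.
By dominated convergence, $g(f_n)\to g(f)$ in $L^{q'}(\omega)$.
\end{proof}

We call $u\in C(\R,L^2_{\rm loc}(\Omega))$ a \emph{solution} if
\begin{equation}
\label{eq:int}
u(t)=u(0)+i\int_0^t\bigl(\Delta u+\lambda g(u)\bigr)\,d\tau
\quad\text{in }H^{-2}(\omega)
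\end{equation}
for all $\omega\Subset\Omega$ and $t\in\R$. By Lemma~\ref{lem:g}, the
integrand is continuous in $H^{-2}(\omega)$. Thus \eqref{eq:int} says
exactly that $u\in C^1(\R,H^{-2}(\omega))$ and that \eqref{eq:weak} holds
at every time. When $u\in C(\R,H^1_0(\Omega))$, the same is true with
$H^{-1}(\omega)$ in place of $H^{-2}(\omega)$.

\begin{proposition}
\label{prop:ex}
For $\varphi\in H^1_0(\Omega)$, there is a solution
$u\in C_w(\R,H^1_0(\Omega))$ such that $u(0)=\varphi$ and
\begin{equation}
\label{eq:H1}
\|u(t)\|_{H^1}\le e^{|\lambda t|}\|\varphi\|_{H^1},\qquad t\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Let $a_n(t)=(-1)^{\lfloor nt\rfloor}$, so that
$|\int_0^ta_n\,d\tau|\le1/n$, and consider
\[
i\pt_tu_n+(1+a_n)\Delta u_n+(1-a_n)\lambda g(u_n)=0,\qquad
u_n(0)=\varphi.
\]
At each time one of the coefficients $1\pm a_n$ vanishes. We therefore
define $u_n$ by requiring, for $t,t'\in[\frac kn,\frac{k+1}n]$ and
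$k\in\Z$,
\[
u_n(t)=
\begin{cases}
e^{2i(t-t')\Delta}u_n(t')&\text{if $k$ is even},\\
N_{2\lambda(t-t')}(u_n(t'))&\text{if $k$ is odd}.
\end{cases}
\]
Then $u_n\in C(\R,L^2(\Omega))$, and for $\omega\Subset\Omega$ we have,
in $H^{-2}(\omega)$,
\begin{equation}
\label{eq:intn}
u_n(t)=\varphi+i\int_0^t\bigl(\Delta u_n+\lambda g(u_n)\bigr)\,d\tau
+i\int_0^ta_n\bigl(\Delta u_n-\lambda g(u_n)\bigr)\,d\tau.
\end{equation}
Both flows preserve the $L^2$ norm, and the linear one preserves the
$H^1$ norm. Since $|\int_0^t(1-a_n)\,d\tau|\le|t|+1/n$, \eqref{eq:NH1}
gives
\begin{equation}
\label{eq:bounds}
\|u_n(t)\|_{L^2}=\|\varphi\|_{L^2},\qquad
\|u_n(t)\|_{H^1}\le e^{|\lambda|(|t|+1/n)}\|\varphi\|_{H^1}.
\end{equation}

By Lemma~\ref{lem:g}, the integrands in \eqref{eq:intn} are uniformly
bounded in $H^{-2}(\omega)$. So for $\chi\in C_c^\infty(\Omega)$, the
functions $t\mapsto\langle u_n(t),\chi\rangle$ are Lipschitz, uniformly
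in $n$. Choose a subsequence along which $u_n(t)$ converges weakly in
$H^1_0(\Omega)$ for every rational $t$. By this equicontinuity and
\eqref{eq:bounds}, it converges weakly for every $t$, and the limit $u$
belongs to $C_w(\R,H^1_0(\Omega))$ and satisfies \eqref{eq:H1}.

The restriction $H^1_0(\Omega)\to L^2(\omega)$ is compact by Rellich's
theorem. Hence $u\in C(\R,L^2(\omega))$, and $u_n(t)\to u(t)$ in
$L^2(\omega)$ for every $t$. By Lemma~\ref{lem:g} and dominated
convergence, replacing $u_n$ by $u$ in the integrals in \eqref{eq:intn}
causes an error which tends to zero. Lastly, $\int_0^ta_nF\,d\tau\to0$
for every step function $F$ with values in $H^{-2}(\omega)$, hence for
every continuous one, and in particular for $F=\Delta u-\lambda g(u)$.
We obtain \eqref{eq:int}.
\end{proof}

\section{The flow map in $L^2$}
\label{sec:3}

The next estimate is proved by the localization argument of
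\cite[Lemme~2.2.1]{CH}; see also \cite[Lemma~3.3]{CHO}. We use the
standard fact that if $f\in L^2(I,H^1_0(\Omega))$ and
$\pt_tf\in L^2(I,H^{-1}(\Omega))$ on a bounded interval $I$, then $f$ has
a representative in $C(\bar I,L^2(\Omega))$, and
$\frac d{dt}\|f\|_{L^2}^2=2\RE\langle\pt_tf,f\rangle$ as distributions
\cite[Chapter~III, Lemma~1.2]{Te}.

\begin{lemma}
\label{lem:stab}
Any two solutions $u,v\in C_w(\R,H^1_0(\Omega))$ satisfy
\[
\|u(t)-v(t)\|_{L^2}\le e^{|\lambda t|}\|u(0)-v(0)\|_{L^2},\qquad t\in\R.
\]
\end{lemma}

\begin{proof}
Set $w=u-v$ and $G=g(u)-g(v)$, and work on a bounded time interval. Let
$\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(\R^d,[0,1])$ and
$\zeta(0)=1$; on the torus, let $\zeta_R=1$. For fixed $R$, the function
$\zeta_Rw$ is bounded in $H^1_0(\Omega)$, and $\zeta_RG$ is bounded in
$L^2(\Omega)$ by Lemma~\ref{lem:g}. So
$\pt_t(\zeta_Rw)=i\zeta_R\Delta w+i\lambda\zeta_RG$ is bounded in
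$H^{-1}(\Omega)$, and
\[
\frac d{dt}\|\zeta_Rw\|_{L^2}^2
=2\IM\int_\Omega\bar w\,\nabla w\cdot\nabla(\zeta_R^2)
-2\lambda\IM\int_\Omega\zeta_R^2\,\bar wG.
\]
The first term is $O(1/R)$. By \eqref{eq:CH}, the second is at most
$2|\lambda|\|w\|_{L^2}^2$ in absolute value. Integrating and letting
$R\to\infty$, we find
\[
\|w(t)\|_{L^2}^2\le\|w(0)\|_{L^2}^2
+2|\lambda|\Bigl|\int_0^t\|w(\tau)\|_{L^2}^2\,d\tau\Bigr|,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)} and {\rm(ii)}]
By Lemma~\ref{lem:stab}, the solution $u=\Phi(\varphi)$ of
Proposition~\ref{prop:ex} is unique in $C_w(\R,H^1_0(\Omega))$. Hence
\eqref{eq:H1} applies to each translate $u(t_0+\cdot)$, and gives
$\limsup_{t\to t_0}\|u(t)\|_{H^1}\le\|u(t_0)\|_{H^1}$. As in
\cite{KL,HO}, this turns weak continuity into strong continuity, which
proves (i).

By Lemma~\ref{lem:stab} again, \eqref{eq:Lip} holds on the dense subspace
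$H^1_0(\Omega)$ of $L^2(\Omega)$. Since $C(\R,L^2(\Omega))$ is complete,
$\Phi$ has a unique continuous extension to $L^2(\Omega)$, and
\eqref{eq:Lip} remains true. Let $\varphi_n\in H^1_0(\Omega)$ converge to
$\varphi$ in $L^2(\Omega)$. By Lemma~\ref{lem:g} and dominated
convergence, we may pass to the limit in the identity \eqref{eq:int} for
$\Phi(\varphi_n)$. Thus $\Phi(\varphi)$ is a solution with initial value
$\varphi$, which proves (ii).
\end{proof}

\begin{remark}
The rate $|\lambda|$ in \eqref{eq:Lip} cannot be lowered in general. On
$\T^d$, constant data evolve by $N_{\lambda t}$, whose Lipschitz constant
is $1+|\lambda t|+O(t^2)$.
\end{remark}

\section{Fractional Sobolev regularity}
\label{sec:4}

For $f\in L^2(\Omega)$ and $\rho>0$, consider the quadratic version of
Peetre's $K$-functional,
\[
K(\rho,f)=\inf_{h\in H^1_0(\Omega)}
\bigl(\|f-h\|_{L^2}^2+\rho\|h\|_{H^1}^2\bigr).
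\]
We need one classical identity.

\begin{lemma}
\label{lem:K}
For $0<s<1$, there is $c_s\in(0,\infty)$ such that for all
$f\in L^2(\Omega)$,
\[
\int_0^\infty K(\rho,f)\,\frac{d\rho}{\rho^{1+s}}=c_s\|f\|_{H^s_D}^2,
\]
both sides being infinite when $f\notin H^s_D(\Omega)$.
\end{lemma}

\begin{proof}
By the spectral theorem (the Fourier transform on $\R^d$ or $\T^d$), we
may regard $A$ as multiplication by a function $m\ge1$ on a space
$L^2(\mu)$. The expression $|f-h|^2+\rho m|h|^2$ is smallest for
$h=f/(1+\rho m)$, which lies in the form domain. Hence
$K(\rho,f)=\int\frac{\rho m}{1+\rho m}|f|^2\,d\mu$. Tonelli's theorem
gives the identity, with $c_s=\int_0^\infty\rho^{-s}(1+\rho)^{-1}d\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
Let $u=\Phi(\varphi)$. For each $h\in H^1_0(\Omega)$, use $\Phi(h)(t)$ in
the infimum which defines $K(\rho,u(t))$. By \eqref{eq:Lip} and
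\eqref{eq:H1},
\[
K(\rho,u(t))\le e^{2|\lambda t|}K(\rho,\varphi).
\]
The bound in $H^s_D$ follows from Lemma~\ref{lem:K}. Next, the definition
of $K$ shows that $K(\rho,f)\le\|f\|_{L^2}^2$ and
$K(\rho,f_1-f_2)\le2K(\rho,f_1)+2K(\rho,f_2)$. So for $|t|,|t_0|\le T$,
\[
K(\rho,u(t)-u(t_0))\le
\min\bigl\{\|u(t)-u(t_0)\|_{L^2}^2,\
4e^{2|\lambda|T}K(\rho,\varphi)\bigr\}.
\]
The first bound tends to zero as $t\to t_0$, and the second is integrable
against $\rho^{-1-s}d\rho$. By dominated convergence and
Lemma~\ref{lem:K}, $u(t)\to u(t_0)$ in $H^s_D(\Omega)$.
\end{proof}

\appendix
\section{The boundary condition on the half space}
\label{sec:A}

Let $\Omega=\R^d_+$ and $0<s<1$. Let $H^s(\Omega)$ be defined by the
Gagliardo norm
\[
\|f\|_{H^s}^2=\|f\|_{L^2}^2
+\iint_{\Omega\times\Omega}\frac{|f(x)-f(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,
\]
and let $\tilde f$ be the extension of $f$ which is odd in $x_d$. The map
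$f\mapsto\tilde f/\sqrt2$ is unitary from $L^2(\Omega)$ and
$H^1_0(\Omega)$ onto the odd functions in $L^2(\R^d)$ and $H^1(\R^d)$,
respectively. It therefore intertwines the operators $A$ on $\Omega$ and
on $\R^d$, and
\[
H^s_D(\Omega)=\{f\in L^2(\Omega):\tilde f\in H^s(\R^d)\},\qquad
\|f\|_{H^s}\lesssim\|f\|_{H^s_D}.
\]
These are precisely the data to which the reflection argument of
\cite[Section~4]{CHO} applies.

It is classical that the extension by zero of $f\in H^s(\Omega)$ belongs
to $H^s(\R^d)$ if $s<1/2$, or if $s>1/2$ and $f$ has zero trace; see
\cite[Chapter~1, \S11]{LM} and \cite[\S\S2.9--2.10]{Tr}. Now $\tilde f$
is this extension minus its reflection, and odd functions in $H^s(\R^d)$
have zero trace when $s>1/2$. Hence
\[
H^s_D(\Omega)=
\begin{cases}
H^s(\Omega)&\text{if }s<1/2,\\
\{f\in H^s(\Omega):f_{\mid\pt\Omega}=0\}&\text{if }s>1/2.
\end{cases}
\]
For $s\ge1/2$, the assumption $\varphi\in H^s(\Omega)$ alone does not
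imply $\Phi(\varphi)\in C(\R,H^s(\Omega))$:

\begin{proposition}
Let $\Omega=\R^d_+$.
\begin{enumerate}
\item[(a)] If $\lambda\in\R$, $1/2<s<1$ and
$\Phi(\varphi)\in C(\R,H^s(\Omega))$, then $\varphi\in H^s_D(\Omega)$.
\item[(b)] If $\lambda=0$ and $d=1$, there is $\varphi\in H^1(\Omega)$
such that $\Phi(\varphi)(t)\notin H^{1/2}(\Omega)$ for all $t\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\varphi_n\in H^1_0(\Omega)$ converge to $\varphi$ in $L^2$. Fix
$t>0$ and set $U_n=\int_0^t\Phi(\varphi_n)\,d\tau\in H^1_0(\Omega)$. Then
$U_n\to U=\int_0^t\Phi(\varphi)\,d\tau$ in $L^2$. By \eqref{eq:int} and
Lemma~\ref{lem:g}, $\Delta U_n$ is bounded in $H^{-1}(\omega)$ for every
bounded $\omega\subset\Omega$. For real $\zeta\in C_c^\infty(\R^d)$, it
follows that
\[
\|\nabla(\zeta U_n)\|_{L^2}^2
=\|U_n\nabla\zeta\|_{L^2}^2-\RE\langle\Delta U_n,\zeta^2U_n\rangle
\lesssim1+\|\zeta U_n\|_{H^1}.
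\]
So $\zeta U_n$ is bounded in $H^1_0(\Omega)$, and
$\zeta U\in H^1_0(\Omega)$. Thus $U$ has zero trace. Since
$U/t\to\varphi$ in $H^s(\Omega)$ as $t\to0$, so does $\varphi$.

(b) Let $\varphi$ be the restriction to $\R_+$ of a function in
$C_c^\infty(\R)$ equal to $1$ near $0$. Because of its jump,
$\tilde\varphi\notin H^{1/2}(\R)$. Hence the odd function
$v=e^{it\pt_x^2}\tilde\varphi$ is not in $H^{1/2}(\R)$ either. For
$t\ne0$ it is smooth, being the convolution of a smooth kernel with a
compactly supported function. If $\Phi(\varphi)(t)=v_{\mid\R_+}$ were in
$H^{1/2}(\R_+)$, then $v$ would be in $H^{1/2}$ on each of $\R_+$, $\R_-$
and $(-1,1)$, hence on $\R$. This is a contradiction.
\end{proof}

\end{document}
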